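\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{esint}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sph}{\mathbb S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lvert #1\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\title[Beyond the second gap with constant cubic trace]{Beyond the Second Gap for Minimal Hypersurfaces in the Unit Sphere with Constant Cubic Trace}
\author{Claude}
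\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a closed oriented minimal hypersurface $M^n$ of the unit sphere on which $S=\norm h^2>n$ and $f_3=\tr(h^3)$ are constant, $h$ being the second fundamental form. It is known that $S\ge2n$. We prove that $S>14n/5$ for all sufficiently large $n$. In every dimension we prove that $S\ge3n-C(1+f_3^2/n^2)$, and that $S>(2+\delta_0)n$ unless $M$ is locally a Cartan hypersurface. The constants $C$ and $\delta_0>0$ are absolute.
\end{abstract}

\maketitle

\section{Introduction}

For a closed oriented minimal hypersurface $M^n$ immersed in $\Sph^{n+1}(1)$, with shape operator $h$, put
\[
S=\norm h^2,\qquad f_r=\tr(h^r).
\]
The scalar curvature of $M$ is $n(n-1)-S$. Chern's conjecture predicts that the constant values of $S$ are discrete in each dimension, and its strong form predicts that $M$ is isoparametric whenever $S$ is constant. By M\"unzner's theorem \cite{Munzner}, the only values would then be $0,n,2n,3n$ and $5n$. The value $2n$ belongs to Cartan's hypersurfaces with three principal curvatures, which exist only for $n=3,6,12,24$ \cite{Cartan1939,CecilRyan}. In all other dimensions the value following $n$ should be at least $3n$.

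The interval $(0,n)$ was excluded by Simons \cite{Simons}, and $S=n$ characterizes the Clifford hypersurfaces \cite{CdCK,Lawson}. Peng and Terng found the first gap above $n$ \cite{PT}, and Chang settled the case $n=3$ \cite{Chang1993}. For $n\ge4$ and constant $S>n$, the lower bound for $S/n$ was raised to $4/3$ by Yang and Cheng \cite{YangCheng}, to $10/7$ by Suh and Yang \cite{SuhYang}, to $85/59$ by Chen \cite{Chen2026}, to $3/2$ by Cheng, Li, Wei and Yin \cite{CLWY}, and to $8/5$ by Li, Xu, Xu and Zhao \cite{LXXZ}.

More is known if $f_3$ is constant as well. He, Xu and Zhao showed that $M$ is then isoparametric when $n=4$ \cite{HeXuZhao}. For general $n$, after the estimates of \cite{YangCheng,CWY}, Guan \cite{Guan} and Ge, Tan, Yan and Zhang \cite{GTYZ} proved that $S>n$ implies $S\ge2n$, with equality exactly for the minimal Cartan hypersurfaces. Tan, Tang, Xie and Yan proved that, for fixed $n$, the values of $S$ on closed \emph{embedded} minimal hypersurfaces with constant $S$ and $f_3$ form a locally finite set \cite{TTXY}. As far as we know, no interval above $2n$ has been excluded for immersed hypersurfaces of dimension $n\ge5$, and no such interval of length proportional to $n$ has been excluded even for embedded ones. We obtain the following result under the hypotheses of \cite{Guan}.

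\begin{theorem}\label{thm:main}
There are absolute constants $n_0,C,\delta_0>0$ with the following property. Let $M^n$, $n\ge3$, be a closed oriented minimal hypersurface immersed in $\Sph^{n+1}(1)$ on which $S$ and $f_3$ are constant, and assume $S>n$.
\begin{enumerate}
\item[(i)] If $n\ge n_0$, then
\[
S>\frac{14}{5}\,n.
\]
\item[(ii)] In every dimension,
\[
S\ge3n-C\left(1+\frac{f_3^2}{n^2}\right).
\]
\item[(iii)] Either $S=2n$ and $M$ is locally congruent to a minimal Cartan hypersurface, or $S>(2+\delta_0)n$.
\end{enumerate}
\end{theorem}

In high dimensions, (i) removes four fifths of the conjectured third gap $(2n,3n)$. For minimal Willmore hypersurfaces, where $f_3=0$, (ii) removes all of it up to an additive constant. More generally, (ii) gives $S\ge(3-o(1))n$ whenever $f_3^2=o(n^3)$, and here the coefficient $3$ is optimal. Indeed, the minimal isoparametric hypersurfaces with four principal curvatures have $S=3n$ and $f_3^2\le S^3/\min(m_1,m_2)$, and both multiplicities $m_1,m_2$ can be arbitrarily large \cite{FKM}. We do not prove the full third gap $S>2n\Rightarrow S\ge3n$, nor do we remove the hypothesis on $f_3$. We have not computed $n_0$ and $C$. The constant $\delta_0$ comes from a compactness argument, which uses \cite{TTXY} in dimensions $6$, $12$ and $24$.

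The proof first shows that no principal curvature is comparable with $\sqrt S$. Constancy of $f_1,f_2,f_3$ determines $\mathcal Lh$ for every operator $\mathcal L=\tr(b(h)\nabla^2)$ with $b$ quadratic. The usual second-derivative test for an extreme eigenvalue, applied with a suitable $b$, gives a one-sided form of Cartan's identity. For $S\le14n/5$ it bounds the principal curvatures on one side independently of $n$, and an integral identity for $\sum\lambda_lh_{ijkl}^2$ then controls the other side. Next we subtract from $\nabla^2h$ a tensor modeled on the Cartan hypersurfaces, as was done for the symmetric part of $\nabla^2h$ in \cite{Guan,GTYZ}. The remainder is almost a Codazzi tensor, and its Weitzenb\"ock formula produces the factor $(S-2n)(S-3n)$. The errors are shown to be small relative to $S-2n$, so no interval is lost above $2n$. The scalar identity in Lemma~\ref{lem:scalar} and the Weitzenb\"ock formula for a cubic polynomial in $h$ are taken from \cite{Guan,GTYZ}. Identities involving $\nabla^3h$ have also been used for the third gap of minimal surfaces \cite{DGL}.

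\section{The scalar defect and the weighted identity}\label{sec:identities}

In Sections~\ref{sec:identities}--\ref{sec:fifth}, $M$ is connected, satisfies the hypotheses of Theorem~\ref{thm:main}, and has $2n<S\le3n$. We multiply the metric of the sphere by $S$. The ambient curvature becomes $c=1/S$, and $h$ and $f_r$ now denote the rescaled quantities, so that $\norm h^2=1$. We choose the normal so that $f_3\ge0$ and put
\[
f=f_3,\quad z=f^2,\quad a=\frac32f,\qquad
t=1-nc,\quad \eps=2t-1,\quad d=3-4t.
\]
Thus $1/2<t\le2/3$, $0<\eps\le1/3$ and $1/3\le d<1$. The symbols $\lesssim$ and $O(\cdot)$ involve absolute constants only, and $\fint$ is the average over $M$.

Repeated indices are summed, commas denote covariant derivatives, and $h_{ijk}=h_{ij,k}$, $h_{ijkl}=h_{ij,kl}$. Formulas containing the principal curvatures $\lambda_i$ are evaluated in a principal frame after differentiation. The curvature tensor is
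\[
R_{ijkl}=c(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})+h_{ik}h_{jl}-h_{il}h_{jk}.
\]
The tensor $h_{ijk}$ is completely symmetric. With $J=h^2-cI$, the Ricci identity reads
\begin{equation}\label{eq:ricci}
E_{ijkl}:=h_{ijkl}-h_{ijlk}=h_{pj}R_{pikl}+h_{ip}R_{pjkl}
=J_{ik}h_{jl}+J_{jk}h_{il}-J_{il}h_{jk}-J_{jl}h_{ik}.
\end{equation}
In particular, for fixed $i$ and $k$,
\begin{equation}\label{eq:ricci-diag}
h_{iikk}-h_{kkii}=(\lambda_i-\lambda_k)(c+\lambda_i\lambda_k).
\end{equation}
For a function $F$ of $(\lambda_i,\lambda_j,\lambda_k)$ we abbreviate
\[
[F]=\sum_{i,j,k}F(\lambda_i,\lambda_j,\lambda_k)h_{ijk}^2,
\]
and we set
\[
\mathfrak A=[\lambda_i^2],\quad \mathfrak B=[\lambda_i\lambda_j],\quad \mathfrak C=[\lambda_i],\qquad
P_{kl}=h_{ijk}h_{ijl},\quad Q_{kl}=h_{ip}h_{pjk}h_{ijl}.
\]
One differentiation of the constants $f_1,f_2,f_3$ gives
\begin{equation}\label{eq:first}
\sum_i\lambda_i^rh_{iik}=0\quad(r=0,1,2),
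\end{equation}
so $h$, $h^2$ and $h^3$ are divergence-free. A second differentiation gives
\begin{equation}\label{eq:second}
h_{iikl}=0,\qquad h_{ij}h_{ijkl}=-P_{kl},\qquad (h^2)_{ij}h_{ijkl}=-2Q_{kl}.
\end{equation}
By \eqref{eq:ricci-diag} it follows that, for each $i$,
\begin{align}
\sum_k\lambda_kh_{iikk}&=-P_{ii}+\lambda_i^2-f\lambda_i-c,\label{eq:G1}\\
\sum_k\lambda_k^2h_{iikk}&=-2Q_{ii}+f\lambda_i^2-f_4\lambda_i+c(\lambda_i-f).\label{eq:G2}
\end{align}
In our normalization, the identities of Simons and Peng--Terng for constant $S$ and $f_3$ (see \cite[Sections~2 and~3]{Guan}) are
\begin{equation}\label{eq:known}
\begin{gathered}
\Delta h=-th,\qquad [1]=t,\qquad \mathfrak C=\frac{tf}2,\qquad
\mathfrak A-2\mathfrak B=f_4-z-c,\\
\norm{\nabla^2h}^2=t(\eps-3c)+3(\mathfrak A-2\mathfrak B).
\end{gathered}
\end{equation}
In particular $\norm{\nabla^2h}\lesssim1$. Define
\[
\sigma=\lambda_i+\lambda_j+\lambda_k,\qquad \zeta=\sigma-a,\qquad
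\omega=\frac13[\zeta^2]=\mathfrak A+2\mathfrak B-\frac34tz,
\]
\[
\psi=\frac td\left(\frac1n+\frac z4\right)-\left(f_4-z-\frac1n\right).
\]

\begin{lemma}[\cite{Guan,GTYZ}]\label{lem:scalar}
One has $\psi\ge0$ on $M$ and $5\fint\omega=d\fint\psi$. Moreover,
\begin{equation}\label{eq:B-average}
5\fint\mathfrak B=tz+(t-2)\fint(f_4-z)+O(1/n).
\end{equation}
\end{lemma}

\begin{proof}
We have $\Delta f_4=-4tf_4+5(\mathfrak A+2\mathfrak B)+3(\mathfrak A-2\mathfrak B)$, which by \eqref{eq:known} is the equation $\Delta\psi=d\psi-5\omega$. Evaluating it at a minimum of $\psi$ and integrating it give the first two assertions. The third follows from $4\mathfrak B=\omega+\frac34tz-(f_4-z-c)$.
\end{proof}

The next identity is odd in $h$. Its leading coefficient vanishes at $S=3n$ as $n\to\infty$.

\begin{lemma}\label{lem:weighted}
One has
\begin{equation}\label{eq:weighted}
\fint\sum_{i,j,k,l}\lambda_lh_{ijkl}^2
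=\frac{tf}4(3t-2-6c)+3\fint\bigl([\lambda_i^3]-2[\lambda_i^2\lambda_j]\bigr).
\end{equation}
The cubic terms satisfy
\begin{align}
\fint\bigl([\lambda_i^3]-2[\lambda_i^2\lambda_j]\bigr)
&=\fint\bigl([\lambda_i\lambda_j\lambda_k]+f_5-ff_4-cf\bigr),\label{eq:cubic1}\\
2\fint\bigl([\lambda_i^3]+[\lambda_i^2\lambda_j]\bigr)&=t\fint f_5.\label{eq:cubic2}
\end{align}
\end{lemma}

\begin{proof}
Since $\diver h=0$, the left side of \eqref{eq:weighted} equals $-\fint h_{ijk}h_{lm}h_{ijk,lm}$. Two commutations give
\begin{equation}\label{eq:commute}
h_{ijk,lm}=h_{ijl,mk}
+\bigl(h_{pjl}R_{pikm}+h_{ipl}R_{pjkm}+h_{ijp}R_{plkm}\bigr)+E_{ijkl,m}.
\end{equation}
We contract each of the three parts with $h_{ijk}h_{lm}$.

Put $G_{ij}=h_{lm}h_{ijlm}$. The first part gives $h_{ijk}G_{ij,k}-h_{ijk}h_{klm}h_{ijlm}$. Integration by parts and \eqref{eq:G1} yield
\[
\fint h_{ijk}G_{ij,k}=t\fint\ip hG=-t\mathfrak C,\qquad
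2\fint h_{ijk}h_{klm}h_{ijlm}=\fint h_{klm}P_{kl,m}=t\mathfrak C.
\]
The first part thus has average $-\frac32t\mathfrak C$. By \eqref{eq:first}, the second part gives
\[
2[c\lambda_i+\lambda_i^2\lambda_k]+[(1-c)\lambda_k-\lambda_k^3].
\]
Since $J_{ij,k}=(\lambda_i+\lambda_j)h_{ijk}$, equations \eqref{eq:ricci} and \eqref{eq:first} show that the third part gives
\[
2[(\lambda_i+\lambda_k)\lambda_j^2]-2[\lambda_i^3-c\lambda_i].
\]
The total is $(1+3c-\frac32t)\mathfrak C+6[\lambda_i^2\lambda_j]-3[\lambda_i^3]$ on average, which proves \eqref{eq:weighted}. Finally, \eqref{eq:cubic1} and \eqref{eq:cubic2} follow by integrating the divergences
\begin{align*}
\tfrac14h_{kl}(f_4)_{,kl}&=\ip{h^3}G+[\lambda_k(\lambda_i^2+\lambda_i\lambda_j+\lambda_j^2)],\\
\tfrac15\Delta f_5&=-tf_5+[\lambda_i^3+\lambda_i^2\lambda_j+\lambda_i\lambda_j^2+\lambda_j^3],
\end{align*}
with \eqref{eq:G1} used in the first.
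\end{proof}

\section{The extreme principal curvatures}\label{sec:extreme}

Let
\[
\lambda_+=\max_M\max_i\lambda_i,\qquad
\lambda_-=\max_M\max_i(-\lambda_i),\qquad
\Lambda=\max(\lambda_+,\lambda_-).
\]
These numbers lie in $(0,1]$, and
\begin{equation}\label{eq:Lambda-basic}
c\le\frac1n\le\Lambda^2,\qquad z\le f_4\le\Lambda^2.
\end{equation}
The relevant coefficient in this section is
\[
\kappa=8-9t-\frac{9t^2}{4d}.
\]
It is a decreasing concave function of $t\in[1/2,2/3]$, with values $47/16$ at $t=1/2$ and $5/112$ at $t=9/14$. Hence
\begin{equation}\label{eq:kappa}
0\le\frac{20}7-10\eps\le\kappa<3\qquad\text{for }\frac12\le t\le\frac9{14}.
\end{equation}

\begin{lemma}\label{lem:extreme}
One has
\begin{equation}\label{eq:top}
(8-2t-t^2)\lambda_+^2-(16-11t)f\lambda_++\kappa z\lesssim\frac1n
\end{equation}
and
\begin{equation}\label{eq:Lambda-z}
\Lambda^2\lesssim z+\frac1n.
\end{equation}
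If $t\le9/14$, then $\lambda_-^2\lesssim1/n$.
\end{lemma}

\begin{proof}
Work at a point where $\lambda_1=\lambda_+$, and put $u_j=\lambda_+-\lambda_j\ge0$. Fix $j$ and a tangent vector $w$, and extend $e_1$ and $w$ by parallel transport along the geodesic with initial velocity $e_j$ and parameter $\tau$. Then
\[
0\le(\lambda_+I-h)(e_1+\tau w,e_1+\tau w)
=-\tau h_{11j}+\tau^2\Bigl(-\frac12h_{11jj}-2\sum_kh_{1jk}w_k+\sum_ku_kw_k^2\Bigr)+o(\tau^2).
\]
As $w$ is arbitrary, $h_{1jk}=0$ whenever $u_k=0$, and by symmetry also whenever $u_j=0$. Minimizing in $w$ gives
\begin{equation}\label{eq:hessian}
h_{11jj}+2\sum_{u_k>0}\frac{h_{1jk}^2}{u_k}\le0\qquad\text{for each }j.
\end{equation}

For $r\in\mathbb R$ consider
\[
b(u)=3u^2-8ru+6r^2\ge0,\qquad g(u)=u^2b(u),\qquad g'(u)=12u(u-r)^2.
\]
Write $b(u,v)$ and $g(u,v)$ for the divided differences of these polynomials. Since $b(u_j)$ is quadratic in $\lambda_j$, \eqref{eq:second} gives
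\[
\sum_jb(u_j)h_{jj11}=\sum_{j,k}b(u_j,u_k)h_{1jk}^2.
\]
Moreover, for $u,v>0$,
\[
\frac{b(u)}v+\frac{b(v)}u+b(u,v)=\frac{g(u,v)}{uv}\ge0,
\]
because $g$ increases on $[0,\infty)$. Multiply \eqref{eq:hessian} by $b(u_j)$, sum over $j$, and apply \eqref{eq:ricci-diag}. The terms in $h_{1jk}^2$ are nonnegative, and we are left with
\[
\sum_jb(u_j)u_j(c+\lambda_+\lambda_j)=3m_3-8rm_2+6r^2m_1\le0,
\qquad m_s=\sum_ju_j^s(c+\lambda_+\lambda_j).
\]
This holds for all $r$, so $8m_2^2\le9m_1m_3$. Here
\begin{gather*}
m_1=-t\lambda_+,\qquad m_2=-(1+t)\lambda_+^2+f\lambda_++c,\\
m_3=-(2+t)\lambda_+^3+3f\lambda_+^2-f_4\lambda_++c(3\lambda_+-f).
\end{gather*}
Expanding and dividing by $\lambda_+^2$, we obtain
\begin{equation}\label{eq:raw}
(8-2t-t^2)\lambda_+^2-(16-11t)(f\lambda_++c)+8z-9tf_4
+(16-9t)\frac{cf}{\lambda_+}+\frac{8c^2}{\lambda_+^2}\le0.
\end{equation}
The inequality $\psi\ge0$ gives $8z-9tf_4\ge\kappa z-O(1/n)$. This proves \eqref{eq:top}, and hence $\lambda_+^2\lesssim z+1/n$.

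The sign of $f$ played no role in \eqref{eq:raw}, so we may replace $(\lambda_+,f)$ by $(\lambda_-,-f)$ there. Since $8-2t-t^2>6$ and $16-11t>8$, we get
\[
6\lambda_-^2+8f\left(\lambda_--\frac{2c}{\lambda_-}\right)+\kappa z\lesssim\frac1n.
\]
Thus either $\lambda_-^2\le2c$ or $6\lambda_-^2+\kappa z\lesssim1/n$. The remaining assertions follow, the last one by \eqref{eq:kappa}.
\end{proof}

For $t\le9/14$ and large $n$, the tensor $h$ is therefore almost nonnegative. The weight in \eqref{eq:weighted} then almost has a sign.

\begin{proposition}\label{prop:small}
Along any sequence of hypersurfaces as above with $n\to\infty$ and $t\le9/14$, one has $\Lambda\to0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:extreme}, $\lambda_-\to0$. If the assertion fails, we may assume that $\lambda_+\to\ell>0$, that $t$ converges, and that the probability measures
\[
\chi\longmapsto\fint\sum_i\lambda_i^2\,\chi(\lambda_i/\lambda_+)
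\]
converge weakly to a probability measure $\nu$ on $[0,1]$. We keep the letters $t,\eps,\kappa$ for the limits, so $0\le\eps\le2/7$, and put
\[
\varphi=\int s\,d\nu,\qquad v=\int s(1-s)\,d\nu\le\varphi(1-\varphi).
\]
Then $f\to\ell\varphi$ and $\fint f_4\to\ell^2(\varphi-v)$. At a maximum point of the largest principal curvature we have $f\ge\lambda_+^3-\lambda_-$, and so $\ell^2\le\varphi$.

We first show that
\begin{equation}\label{eq:phi}
\varphi>\varphi_0:=1-\frac t2+\frac1{40}=\frac{31}{40}-\frac\eps4>\frac7{10}.
\end{equation}
The limit of \eqref{eq:top} is $F(\varphi)\le0$, where $F(x)=8-2t-t^2-(16-11t)x+\kappa x^2$. By \eqref{eq:kappa}, $F$ decreases on $[0,1]$, and
\[
F(\varphi_0)\ge-\frac{111}{80}+\frac{431}{80}\eps-\frac{13}8\eps^2
+\frac{49}{100}\left(\frac{20}7-10\eps\right)
=\frac{1+13\eps(3-10\eps)}{80}>0.
\]
This proves \eqref{eq:phi}.

On each hypersurface of the sequence, set
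\[
B=h^2-\lambda_+h,\qquad Y_{ijkl}=B_{ij}h_{kl}+B_{ik}h_{jl}+B_{jk}h_{il}.
\]
Since $\norm{\nabla^2h-Y}\lesssim1$, we have $\sum\lambda_l(h_{ijkl}-Y_{ijkl})^2\ge-O(\lambda_-)$. By \eqref{eq:G2} and direct expansion,
\begin{align*}
\sum\lambda_lh_{ijkl}Y_{ijkl}
&=-6[\lambda_i^2\lambda_j]+6\lambda_+\mathfrak B+3\lambda_+(f_4-z)+O(c),\\
\sum\lambda_lY_{ijkl}^2&=3f\norm B^2+6\tr(h^3B^2).
\end{align*}
Four times one half of \eqref{eq:cubic2}, minus \eqref{eq:cubic1}, is
\[
\fint\bigl(3[\lambda_i^3]+6[\lambda_i^2\lambda_j]\bigr)
=\fint\bigl(\eps f_5+ff_4-[\lambda_i\lambda_j\lambda_k]+cf\bigr),
\]
and $\lambda_i\lambda_j\lambda_k\ge-\lambda_-$. Combining these facts with \eqref{eq:weighted}, we obtain
\[
-o(1)\le\frac{tf}4(3t-2)
+\fint\Bigl(\eps f_5+ff_4-\lambda_+\bigl(12\mathfrak B+6(f_4-z)\bigr)+3f\norm B^2+6\tr(h^3B^2)\Bigr).
\]
Insert \eqref{eq:B-average}, pass to the limit, and divide by $\ell^3$. The result is
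\begin{align*}
0\le{}&\frac{t(3t-2)\varphi}{4\ell^2}+\eps\int s^3\,d\nu+\varphi(\varphi-v)
-\frac{12t}5(\varphi-v)-\frac65(\varphi-\varphi^2-v)\\
&+3\varphi(1-\varphi-v)+6\ell^2\int s^3(1-s)^2\,d\nu.
\end{align*}
Now use $\ell^2\le\varphi$, $3t<2$, and $\int s^3\,d\nu=\varphi-v-\int s^2(1-s)\,d\nu$. Collecting terms gives
\begin{equation}\label{eq:limit}
0\le\frac{t(3t-2)}4+\frac45\varphi\left(1-\frac t2-\varphi\right)+\int s(1-s)\,k(s)\,d\nu,
\end{equation}
where
\[
k(s)=\frac{12+\eps}5-4\varphi+6\varphi s^2(1-s)-\eps s.
\]
For $s\ge0$,
\[
s^2(1-s)=\frac4{27}-\left(s+\frac13\right)\left(s-\frac23\right)^2
\le\frac4{27}-\frac13\left(s-\frac23\right)^2.
\]
Completing the square in $s-2/3$ and using \eqref{eq:phi}, we find
\[
k(s)\le\frac{12}5-\frac{7\eps}{15}-\frac{28\varphi}9+\frac{\eps^2}{8\varphi}
\le-\frac1{90}+\frac{14\eps}{45}+\frac1{60}<\frac1{10}.
\]
Also $v\le21/100$. The right side of \eqref{eq:limit} is therefore at most
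\[
-\frac9{784}-\frac45\cdot\frac7{10}\cdot\frac1{40}+\frac{21}{1000}<0,
\]
a contradiction.
\end{proof}

\section{The fifth-order estimate}\label{sec:fifth}

We now bound $2-3t$ in terms of $\Lambda$, uniformly as $t$ decreases to $1/2$. Put
\[
K=h^2-ah-2cI,\qquad \Theta=h(K-cI)=h^3-ah^2-3ch,\qquad q=\ip\Theta h,
\]
\[
\Omega_{ijkl}=\cyc\bigl(K_{ij}h_{kl}-c\,h_{ij}\delta_{kl}\bigr),\qquad W=\nabla^2h-\Omega,
\]
where $\cyc$ runs over the cyclic permutations of $(i,j,k)$. Note that $\tr K=\eps$ and $\ip Kh=\tr\Theta=-f/2$. By \eqref{eq:Lambda-basic}, each of $\norm{h^2}$, $\norm{cI}$, $\norm K$ and $\norm\Omega$ is $O(\Lambda)$. For symmetric two-tensors $B,B'$ we write
\[
W(B)_{kl}=B_{ij}W_{ijkl},\qquad W(B,B')=\ip{W(B)}{B'}.
\]
We also need
\[
Z_{ijk}=\zeta h_{ijk},\qquad
\eta=6c+a\sigma-(\lambda_i^2+\lambda_j^2+\lambda_k^2).
\]
Two algebraic identities will be used:
\begin{equation}\label{eq:e2}
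2(\lambda_i\lambda_j+\lambda_j\lambda_k+\lambda_k\lambda_i)=\eta+\sigma\zeta-6c,
\end{equation}
and
\begin{equation}\label{eq:dTheta}
\begin{aligned}
2\Theta_{ij,k}
&=2\bigl(\lambda_i^2+\lambda_i\lambda_j+\lambda_j^2-a(\lambda_i+\lambda_j)-3c\bigr)h_{ijk}\\
&=\bigl((\lambda_i+\lambda_j-\lambda_k)\zeta-\eta\bigr)h_{ijk}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:W}
The tensor $W$ is completely symmetric, and
\begin{gather}
W(I)=-\eps h-2\Theta,\qquad W(h)=cI-P+\frac f2h-2h\Theta,\label{eq:W-contr}\\
W_{ijkl,m}-W_{ijkm,l}=\cyc\bigl(Z_{ijl}h_{km}-Z_{ijm}h_{kl}\bigr),\label{eq:W-curl}\\
W_{ijkl,l}=(\eta-\eps)h_{ijk}.\label{eq:W-div}
\end{gather}
Moreover,
\begin{equation}\label{eq:lapT}
\Delta h_{ijk}=\bigl(2\eta-\eps-9c+\sigma(\zeta-a)\bigr)h_{ijk}.
\end{equation}
\end{lemma}

\begin{proof}
The tensor $\Omega$ is symmetric in $i,j,k$, and $\Omega_{ijkl}-\Omega_{ijlk}$ equals the right side of \eqref{eq:ricci}. Hence $W$ is completely symmetric. For a polynomial $B$ in $h$,
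\[
B_{ij}\Omega_{ijkl}=\bigl(\ip KBh-c\ip hBI+2B\Theta\bigr)_{kl},
\]
so \eqref{eq:W-contr} follows from \eqref{eq:second}. Next,
\begin{align*}
h_{ijk,lm}-h_{ijk,ml}
&=\cyc\bigl(c(h_{ijl}\delta_{km}-h_{ijm}\delta_{kl})+\lambda_lh_{ijl}h_{km}-\lambda_mh_{ijm}h_{kl}\bigr),\\
\Omega_{ijkl,m}-\Omega_{ijkm,l}
&=\cyc\bigl(c(h_{ijl}\delta_{km}-h_{ijm}\delta_{kl})-(\lambda_i+\lambda_j-a)(h_{ijl}h_{km}-h_{ijm}h_{kl})\bigr).
\end{align*}
The difference of these equations is \eqref{eq:W-curl}. By \eqref{eq:first}, $Z$ is trace-free, so a trace of \eqref{eq:W-curl} gives
\[
W_{ijkl,l}=W(I)_{ij,k}+(\lambda_i+\lambda_j-\lambda_k)Z_{ijk}.
\]
Together with \eqref{eq:W-contr} and \eqref{eq:dTheta}, this is \eqref{eq:W-div}. Finally,
\[
\Omega_{ijkl,l}=\cyc\bigl((\lambda_i+\lambda_j-a)\lambda_k-c\bigr)h_{ijk}.
\]
Adding \eqref{eq:W-div} and using \eqref{eq:e2} proves \eqref{eq:lapT}.
\end{proof}

We measure the deviation from the Cartan hypersurfaces by
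\[
\cD=z+\fint\omega,\qquad \cE=\cD+\eps\lesssim1.
\]

\begin{lemma}\label{lem:deviation}
The following estimates hold:
\begin{gather}
\fint\norm q+\Bigl|\fint(\mathfrak A-c)\Bigr|+\Bigl|\fint[\eta]\Bigr|+\Bigl|\fint W(h,h^2)\Bigr|
\lesssim\cD+\Lambda^2\eps,\label{eq:linear}\\
\fint(\mathfrak A-c)\le-2\fint\omega+O(z+\Lambda^2\eps),\label{eq:A-sign}\\
\fint\bigl(\norm\Theta^2+[\eta^2]+[\lambda_i^2\lambda_j^2\lambda_k^2]\bigr)\lesssim\Lambda^2\cE,\label{eq:quadratic}\\
\fint\norm W^2=t\eps+O(\cD+\Lambda^2\eps).\label{eq:W-norm}
\end{gather}
\end{lemma}

\begin{proof}
From the definitions and \eqref{eq:known},
\begin{gather*}
q=f_4-\frac32z-3c=-\psi+\frac{6c\eps}d+O(z),\\
2(\mathfrak A-c)=\omega+q+O(z),\qquad
[\eta]=3(c-\mathfrak A)+3c\eps+O(z).
\end{gather*}
Lemma~\ref{lem:scalar} now bounds the first three terms in \eqref{eq:linear}. It also gives \eqref{eq:A-sign}, since $d\le1$. As $\norm q\lesssim\Lambda^2$ pointwise, we have $\fint q^2\lesssim\Lambda^2\cE$.

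The tensor $\Theta$ is divergence-free and commutes with $h$. Integration by parts and the Ricci identity yield, as in \cite{Guan,GTYZ},
\[
\fint\bigl(\Theta_{ij,k}\Theta_{ik,j}+nc\norm\Theta^2\bigr)
=\fint\bigl(c(\tr\Theta)^2+q^2\bigr)\lesssim\Lambda^2\cE.
\]
By \eqref{eq:dTheta},
\[
4\Theta_{ij,k}\Theta_{ik,j}
=\bigl[(\lambda_i\zeta-\eta)^2-(\lambda_j-\lambda_k)^2\zeta^2\bigr]
\ge\frac12[\eta^2]-15\Lambda^2\omega.
\]
Since $nc\ge1/3$, the first two terms in \eqref{eq:quadratic} are bounded as claimed. Let $\Theta_i$ be the eigenvalues of $\Theta$. By \eqref{eq:e2},
\[
\lambda_i\lambda_j\lambda_k=\Theta_i-\lambda_i^2\zeta+\frac{\lambda_i}2(\eta+\sigma\zeta),
\]
and $[\Theta_i^2]\le\norm\Theta^2$. This bounds the third term.

From \eqref{eq:W-contr} we obtain
\begin{equation}\label{eq:W-scalars}
\begin{gathered}
W(I,h)=-\eps-2q,\qquad \norm{W(h,h)}\lesssim f+\Lambda\norm\Theta,\\
W(h,h^2)=c-\mathfrak A+\frac z2-2\bigl(\norm\Theta^2+a\ip\Theta{h^2}+3cq\bigr).
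\end{gathered}
\end{equation}
The last formula and \eqref{eq:quadratic} complete the proof of \eqref{eq:linear}. Finally, integration by parts and \eqref{eq:W-div} give $\fint\ip W{\nabla^2h}=t\eps-\fint[\eta]$, while
\[
\ip W{\nabla^2h}=\norm W^2+\ip W\Omega=\norm W^2+3W(h,h^2)-3aW(h,h)-9cW(I,h).
\]
This proves \eqref{eq:W-norm}.
\end{proof}

The essential point is that $\cD$ is of smaller order than $\eps$.

\begin{lemma}\label{lem:absorb}
There is an absolute constant $\Lambda_0>0$ such that $\Lambda\le\Lambda_0$ implies
\[
\cD+\fint\norm{P-cI}^2\lesssim\Lambda^2\eps.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:W-norm}, $\fint\norm W^2\lesssim\cE$. Let $K_i$ be the eigenvalues of $K$, and put $X_{ik}=K_i\lambda_k-c\lambda_i$, so that $X_{ii}=\Theta_i$. In a principal frame,
\[
\Omega_{ijkl}=X_{ik}\delta_{ij}\delta_{kl}+X_{ij}\delta_{ik}\delta_{jl}+X_{ji}\delta_{jk}\delta_{il}.
\]
Two of these three terms overlap only where $i=j=k=l$. Hence
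\begin{align}
\sum\lambda_l\Omega_{ijkl}^2&=3f\norm K^2+3cf+6\tr(h\Theta^2),\label{eq:Omega1}\\
\sum\lambda_i^2\Omega_{ijkl}^2&=2\norm{hK}^2+2nc^2f_4+f_4\norm K^2+cz+c^2+6\norm{h\Theta}^2.\label{eq:Omega2}
\end{align}

We first prove that
\begin{equation}\label{eq:z-small}
z\lesssim\Lambda^2\cE.
\end{equation}
For $\eps\ge1/4$ this follows from \eqref{eq:Lambda-basic}. Otherwise $2-3t\ge1/8$. Writing $\nabla^2h=W+\Omega$ and using \eqref{eq:Omega1}, we get
\[
\Bigl|\sum\lambda_lh_{ijkl}^2\Bigr|\lesssim\Lambda\norm W^2+\Lambda^2\norm W+\Lambda^2f+\Lambda\norm\Theta^2.
\]
Also $f_5=\ip\Theta{h^2}+af_4+3cf=O(\Lambda\norm\Theta+\Lambda^2f)$. Thus \eqref{eq:weighted}, \eqref{eq:cubic1} and \eqref{eq:quadratic} imply $f\lesssim\Lambda\sqrt\cE+\Lambda^2f$. This gives \eqref{eq:z-small} if $\Lambda_0$ is small.

Next, $\Delta(h^2)=2P-2th^2$. The identity $\fint\ip{\Delta(h^2)}P=\fint\ip{h^2}{\Delta P}$ therefore reads
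\begin{equation}\label{eq:P-id}
\fint\bigl(\norm P^2-t\mathfrak A\bigr)
=\fint\sum\lambda_i^2\bigl(W_{ijkl}^2+2W_{ijkl}\Omega_{ijkl}+\Omega_{ijkl}^2\bigr)
+\fint\sum\lambda_i^2h_{ijk}\Delta h_{ijk}.
\end{equation}
We evaluate the four terms on the right modulo $O(\Lambda^2\cE)$. The first is $O(\Lambda^2\cE)$. For the second, the relations $h^2K=h\Theta+ch^2$ and $h^3=\Theta+ah^2+3ch$ give
\begin{align*}
\sum\lambda_i^2W_{ijkl}\Omega_{ijkl}
={}&2W(h^2K,h)-2cW(h^3,I)+W(K,h^3)-cW(h,h^2)\\
={}&W(K-2cI,\Theta+ah^2)+2W(h\Theta,h)\\
&+4cW(h,h^2)-3acW(h,h)-12c^2W(I,h).
\end{align*}
The first two summands in the last expression are $O\bigl(\Lambda\norm W(\norm\Theta+\Lambda f)\bigr)$. By \eqref{eq:quadratic}, \eqref{eq:linear} and \eqref{eq:W-scalars}, all five have average $O(\Lambda^2\cE)$.

For the third term, substitute in \eqref{eq:Omega2} the relations
\[
\norm{hK}^2=c^2+2cq+\norm\Theta^2,\quad
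f_4=3c+q+\frac32z,\quad
\norm K^2=c+q+\frac34z-2c\eps,\quad 2nc=1-\eps.
\]
By \eqref{eq:linear} and \eqref{eq:quadratic}, its average is
\[
2c^2+3c^2+3c^2+c^2+O(\Lambda^2\cE)=9c^2+O(\Lambda^2\cE).
\]
For the fourth term, \eqref{eq:lapT} gives
\[
\sum\lambda_i^2h_{ijk}\Delta h_{ijk}
=\frac23\bigl[(6c+a\sigma-\eta)\eta\bigr]-(\eps+9c)\mathfrak A+\bigl[\lambda_i^2(\zeta^2-a^2)\bigr].
\]
By the same two estimates, its average is $-9c^2+O(\Lambda^2\cE)$.

The right side of \eqref{eq:P-id} is thus $O(\Lambda^2\cE)$. Since $\tr P=t$, it follows that
\[
\fint\norm{P-cI}^2=t\fint(\mathfrak A-c)-c\eps+O(\Lambda^2\cE).
\]
Now \eqref{eq:A-sign} and \eqref{eq:z-small} give
\[
\cD+\fint\norm{P-cI}^2\lesssim\Lambda^2(\cD+\eps).
\]
For small $\Lambda_0$, the term $\Lambda^2\cD$ is absorbed on the left.
\end{proof}

\begin{proposition}\label{prop:third}
If $1/2<t\le2/3$, then $2-3t\lesssim\Lambda^2$.
\end{proposition}

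\begin{proof}
The assertion is trivial for $\Lambda>\Lambda_0$, so assume $\Lambda\le\Lambda_0$. Integrating by parts twice and commuting derivatives, we obtain
\[
\fint W_{ijkl,m}W_{ijkm,l}=\fint\bigl(\norm{\diver W}^2-\mathcal R\bigr),
\]
where
\begin{align*}
\mathcal R&=W_{ijkl}\bigl(3W_{pjkm}R_{pilm}+W_{ijkp}R_{pmlm}\bigr)\\
&=\sum\bigl((n+2)c-\lambda_l^2+3\lambda_i\lambda_l\bigr)W_{ijkl}^2-3c\norm{W(I)}^2-3\norm{W(h)}^2.
\end{align*}
By \eqref{eq:W-curl},
\[
W_{ijkl,m}W_{ijkm,l}=\norm{\nabla W}^2-\frac12\sum(W_{ijkl,m}-W_{ijkm,l})^2
\ge-18\norm Z^2=-54\omega.
\]
Consequently,
\[
(1-t-4\Lambda^2)\fint\norm W^2
\le\fint\bigl(\norm{\diver W}^2+54\omega+3c\norm{W(I)}^2+3\norm{W(h)}^2\bigr).
\]
Lemmas~\ref{lem:W}--\ref{lem:absorb} show that
\[
\fint\norm W^2=t\eps+O(\Lambda^2\eps),\qquad
\fint\norm{\diver W}^2=\fint[(\eta-\eps)^2]=t\eps^2+O(\Lambda^2\eps),
\]
and that the last three terms on the right have average $O(\Lambda^2\eps)$. Hence
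\[
t\eps(1-t-\eps)\lesssim\Lambda^2\eps.
\]
Since $\eps>0$ and $1-t-\eps=2-3t$, the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:completion}

\begin{proof}
We may assume that $M$ is connected. From now on $h$ and $f_3$ refer to the unit sphere again, so that $z=f_3^2/S^3$ and $2-3t=(3n-S)/S$. By \cite[Theorem~1.1]{Guan}, $S\ge2n$, and $S=2n$ only if $n\in\{3,6,12,24\}$ and $M$ is locally a minimal Cartan hypersurface.

If (i) were false, there would be a sequence of hypersurfaces with $n\to\infty$ and $2n<S\le14n/5$, that is, $1/2<t\le9/14$. Propositions~\ref{prop:third} and~\ref{prop:small} would give
\[
\frac1{14}\le2-3t\lesssim\Lambda^2\longrightarrow0,
\]
which is impossible.

Assertion (ii) is clear if $S>3n$. It also holds for $S=2n$, provided $C\ge24$. If $2n<S\le3n$, then Proposition~\ref{prop:third} and \eqref{eq:Lambda-z} give
\[
3n-S\lesssim S\left(z+\frac1n\right)\lesssim1+\frac{f_3^2}{n^2}.
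\]

For (iii), by (i) only finitely many dimensions remain, and $n=3$ is covered by \cite{Chang1993}. It is enough to exclude, for fixed $n\ge4$, a sequence $M_j$ with $S_j>2n$ and $S_j\to2n$. We claim that along such a sequence
\begin{equation}\label{eq:almost-Cartan}
\fint_{M_j}\norm{h^3-3h}^2\longrightarrow0.
\end{equation}
This is a limiting form of the equality case in \cite{Guan}. With $\Phi=h^2-(f_3/S)h-(S/n)I$, that paper considers the numbers $z$ and
\[
x=\fint\frac{\norm\Phi^2}{S^2},\qquad
T=\frac1{S^3}\fint\Bigl|\Bigl(h-\frac{f_3}{4S}I\Bigr)\Phi-Sxh\Bigr|^2.
\]
Lemma~2.1 and Propositions~2.2 and~3.1 of \cite{Guan} give non-strict inequalities among $x,z,T$ whose coefficients are continuous in $t$. The two propositions are stated for $S\le2n$, but their proofs use only $S>n$ and $3-4t>0$, so they apply to $M_j$ for large $j$. Every limit point of the bounded sequence $(x,z,T)$ therefore satisfies these inequalities with $t=1/2$. The end of \cite[Section~4]{Guan} deduces from them alone that $z=0$, $x=1/(2n)$ and $T=0$. This proves \eqref{eq:almost-Cartan}.

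The $M_j$ have uniformly bounded second fundamental form, so their intrinsic unit balls have uniformly bounded volume. By Fubini's theorem and \eqref{eq:almost-Cartan}, there are points $o_j\in M_j$ with
\[
\int_{B(o_j,1)}\norm{h^3-3h}^2\longrightarrow0.
\]
By elliptic estimates, a subsequence of the pointed immersions $(M_j,o_j)$ converges smoothly to a complete connected minimal immersion $M_\infty$. It has $S=2n$ and satisfies $h^3=3h$ on a ball, hence everywhere by analyticity. Its principal curvatures are thus $0$ and $\pm\sqrt3$, each with multiplicity $n/3$. By Cartan's classification \cite{Cartan1939,CecilRyan}, $n\in\{6,12,24\}$ and $M_\infty$ covers a minimal Cartan hypersurface. In these dimensions the Cartan hypersurface is an $\Sph^{n/3}$-bundle over the complex, quaternionic or Cayley projective plane, so it is simply connected. Hence $M_\infty$ is closed and embedded, and so is $M_j$ for large $j$. Closed embedded minimal hypersurfaces of $\Sph^{n+1}(1)$ with constant $S$ and $f_3$ then realize infinitely many values of $S$ accumulating at $2n$. This contradicts the local finiteness theorem of \cite{TTXY} and completes the proof.
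\end{proof}

\end{document}
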